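\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{quest}{Question}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ar}{\mathcal{A}^{\rm rat}}
\newcommand{\As}{\mathcal{A}^{s}}
\newcommand{\boB}{\mathcal{B}}
\newcommand{\boK}{\mathcal{K}}
\newcommand{\boL}{\mathcal{L}}
\newcommand{\boS}{\mathcal{S}}
\newcommand{\Ll}{\Lambda_{\rm loc}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cir}{\mathord{\bigcirc}}
\DeclareMathOperator{\lift}{Lift}
\DeclareMathOperator{\hair}{Hair}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}
\begin{document}
\title{On the rational Kontsevich integral of torus knots and cables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

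\begin{abstract}
We determine the rational invariant of Garoufalidis and Kricker for torus knots, in every loop degree and in the space where it is defined. Its unwheeled version is obtained from the Alexander polynomial by running a diagrammatic heat flow for time $1/pq$. This is a special case of a cabling formula which holds for every companion knot. We deduce the shape of the diagrams, and the behaviour under cyclic branched coverings, for all knots of zero simplicial volume. The proof uses the self-coverings of Seifert manifolds and a congruence.
\end{abstract}

\section{Introduction and notations}

The paper has four parts. The present one recalls the unwheeled rational invariant $\bZ$ and defines a heat operator $H_s=\exp(\frac s2\square)$ on diagrams with beads. In the second one we prove that the $(p,q)$-cable of any knot $K$ satisfies
\begin{equation}\label{cable}
\bZ(K^{(p,q)})=e^{c\Theta}\,H_{1/pq}\Big([\Delta_{p,q}]\;\psi_p\,H_{-p/q}\,\bZ(K)\Big),
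\qquad c=\frac{(p^2-1)(q^2-1)}{48pq}.
\end{equation}
Here $\psi_p$ replaces $t$ by $t^p$, $\Theta$ is the theta graph, and $[\Delta_{p,q}]$ is the 1-loop factor given by the Alexander polynomial of the torus knot $K_{p,q}$. In particular
\begin{equation}\label{torus}
\bZ(K_{p,q})=e^{c\Theta}\,H_{1/pq}[\Delta_{p,q}].
\end{equation}
These formulas determine $\bZ$ for \emph{graph knots}, the knots in $S^3$ obtained from the unknot by cablings and connected sums, or equivalently those of zero simplicial volume \cite{Go}. The third part makes the loop expansion explicit, and the fourth treats branched coverings.

March\'e computed the unwheeled Kontsevich integral of torus knots up to loop degree 3 in \cite{M1}. He asked which diagrams occur in higher loop degree, and whether the $k$-loop part always satisfies $\lift_rz_k=r^{k-1}z_k$. In \cite{M2} he constructed a series of trees of circles with this property. It agrees with the invariant after two maps have been applied: the $\hair$ map to the space $\boB$ of uni-trivalent diagrams, and a localization $\boB\to\boB_s$. Neither map is injective \cite{P,M2}. For cables, the 2-loop part was found by Ohtsuki, and independently by March\'e (see \cite{O}). There are also cabling and satellite formulas for the ordinary Kontsevich integral \cite{BLT,MM}. They are not in rational form, and they see the rational invariant only through $\hair$. Formulas \eqref{cable} and \eqref{torus} hold before either map is applied.

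A Gaussian transform of the inverse Alexander polynomial is familiar from the work of Morton and Rozansky on the colored Jones function of torus knots \cite{Mo,R}. We borrow the operations of twisting and lifting from \cite{GK2}. Counting orbits modulo the order of a covering is an idea which goes back to Murasugi's congruence \cite{Mu}.

Throughout, knots are oriented and lie in oriented integral homology spheres.

\subsection{Diagrams with beads}

Let $\Lambda=\Q[t^{\pm1}]$ and let $\Ll$ be the ring of rational functions with no pole at $1$. For a finite set $Y$, let $\Ar(Y)$ be the completed space of uni-trivalent diagrams whose legs are colored by $Y$ and whose oriented edges carry beads in $\Ll$ \cite{GK1}. The relations are AS, IHX, linearity, reversal of an edge ($t\mapsto t^{-1}$), and holonomy: one may multiply by $t$ the three edges leaving a vertex. We put $\Ar=\Ar(\emptyset)$. The \emph{degree} is the number of trivalent vertices, so a connected closed diagram of loop degree $k$ has degree $2k-2$.

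We write $\langle A,B\rangle_Y$ for the sum of all gluings of the $Y$-legs of $A$ to those of $B$. A series is \emph{Gaussian} if it is the product of the exponential of a finite combination of struts with a series having no struts and finitely many terms in each degree. Let $X$ be a set of colors and write a Gaussian series as $G=\exp(\frac12W)R$, where the Hermitian matrix $W$ records the struts with both ends in $X$. If $W(1)$ is invertible, we put
$$\int G\,dX=\big\langle\exp(-\tfrac12W^{-1}),R\big\rangle_X .$$

A \emph{word} is a product $g$ of letters $t^{\pm1}$ and $e^{\pm y}$, where the $y$'s are new colors. Its winding number $w$ is the total exponent of $t$. A word is read along an edge, $y$ meaning a leg attached on the left. For $f\in\Ll$ we expand $f(g)$ around $g=t^w$ as a noncommutative series in legs and beads. This is possible because the denominator of $f$, evaluated at $t^w$, is invertible in $\Ll$. By IHX, $e^y$ slides through a vertex exactly as $t$ does. Hence replacing each bead $f(t)$ by $f(g)$ respects the relations. We denote this substitution by $F\mapsto F(g)$, and we put $\psi_wF=F(t^w)$.

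To keep track of the 1-loop part, we attach to each symmetric $\Delta\in\Lambda$ with $\Delta(1)=1$ a symbol $[\Delta]$ of degree 0, with $[\Delta_1][\Delta_2]=[\Delta_1\Delta_2]$. It stands for $\exp(-\frac12\cir\log\Delta)$, where $\cir$ places an expression on a circle. Accordingly we define
$$[\Delta](g)=[\Delta(t^w)]\,\exp\Big(-\tfrac12\cir\log\big(\Delta(t^w)^{-1}\Delta(g)\big)\Big).$$
The next lemma is a form of the wheel computation of \cite{Kr,GK1}.

\begin{lem}\label{subst}
\begin{enumerate}
\item Substitution is multiplicative and compatible with composition. For $F\in[\Delta]\Ar$ we have $F(gg')=F(g'g)$.
\item If $G\in\Ar(X)$ is Gaussian with matrix $W$ over $\Lambda$ and $\det W=\pm\Delta$, then
$$[\Delta(t^w)]\int G(g)\,dX=\Big([\Delta]\int G\,dX\Big)(g).$$
\end{enumerate}
\end{lem}

\begin{proof}
Multiply some of the colors by a parameter and denote the derivative by a dot. The factors on a circle can be permuted cyclically, so
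\begin{equation}\label{dlog}
\Big(\cir\tr\log\big(W(t^w)^{-1}W(g)\big)\Big)^{\textstyle\cdot}
=\cir\big(\tr(W^{-1}W')(g)\,\dot g\big)=\cir\Big(\frac{\Delta'}{\Delta}(g)\,\dot g\Big).
\end{equation}
For diagrams, the first two assertions of (1) are clear. Conjugating a word by $b$ conjugates every substituted bead by $b$, and in a closed diagram these factors cancel at the vertices. For symbols, (1) follows from \eqref{dlog} with $W=\Delta$. Indeed the right side is additive under products of polynomials and commutes with further substitutions, and a conjugation only adds to $\dot g$ a commutator with $g$, which contributes zero.

For (2), write $W(g)=W(t^w)+\eta$. Every term of $\eta$ has a trivalent vertex, so the matrix of $G(g)$ is $W(t^w)$. In the integral, copies of $\eta$ and of $-W(t^w)^{-1}$ form chains and cycles. The chains sum to $-W(g)^{-1}$. The cycles give $\exp(-\frac12\cir\tr\log(1+W(t^w)^{-1}\eta))$, in which \eqref{dlog} allows us to replace $W$ by $\Delta$.
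\end{proof}

\subsection{Twisting and the heat operator}

Let $\chi$ be the Poincar\'e--Birkhoff--Witt map. For a series $\alpha$ of diagrams on an interval, the twisting operator of \cite{GK2} is
$$\tau_\alpha F=\langle\chi^{-1}\alpha,F(e^yt)\rangle_y,\qquad F\in[\Delta]\Ar .$$
Under $\chi^{-1}$, the product $\#$ is dual to the substitution of $\log(e^ye^z)$ for a color \cite{BGRT}. Hence $\tau_\alpha\tau_\beta=\tau_{\alpha\#\beta}$. If $\iota$ is the diagram with one chord, we put
$$\square=\tau_\iota,\qquad H_s=\exp(\tfrac s2\square)=\tau_{\exp_\#(s\iota/2)}\quad(s\in\Q).$$
Thus $\square F$ is twice the result of joining the two legs in the quadratic term of $F(e^yt)$. If $t$ is interpreted as a point of a Lie group, this is the Laplacian of the group. It raises the degree by 2, so $H_sF$ is a polynomial in $s$ in each degree. It commutes with multiplication by $\Theta$.

\subsection{Normalization of the rational invariant}\label{norm}

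We use the Kontsevich integral $Z$ of parenthesized framed tangles built from an even rational associator. It is group-like and functorial, and it commutes with doubling or reversing a component \cite{LM}. Let $\nu$ be its value on the unknot and $\Omega=\chi^{-1}\nu$.

Let $V$ be the solid torus exterior to the unknot. Every knot $K$ has a \emph{surgery presentation}: a framed link $L\subset V$, with null-homotopic components and unimodular linking matrix, such that surgery on $L$ turns the unknot into $K$ \cite{GK1}. Cut $V$ along a meridian disc to get a tangle $T$, and compute $Z(T)$ slice by slice. Close the skeleton, putting a bead $t^{\pm1}$ on each strand through the disc. Add $\nu$ to each component and open it at a base point. Slide the beads of the skeleton to the end of each interval, where they cancel; by holonomy they leave beads on the legs that they pass. Finally apply $\chi^{-1}$.

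The result is a Gaussian series $G_L\in\Ar(X)$, where $X$ indexes the components of $L$. Its matrix $W$ is the equivariant linking matrix. We have $\det W=\pm\Delta_K$, and $\varsigma_K(\omega)=\sign W(\omega)-\sign W(1)$ is the Tristram--Levine signature \cite{GK2}. Let $n_\pm$ count the positive and negative eigenvalues of $W(1)$. Let $c_\pm$ be the integrals for the $\pm1$-framed unknots; they are group-like, have no beads, and satisfy $c_+/c_-=e^{-\Theta/8}$ \cite{BL,GK2}. We set
$$\bZ(K)=[\Delta_K]\;c_+^{-n_+}c_-^{-n_-}\int G_L\,dX=\exp\sum_{k\ge1}z_k(K),$$
where $z_1=-\frac12\cir\log\Delta_K$ is formal and $z_k$ is connected of loop degree $k$.

The series $Z^{\rm rat}(K)$ of \cite{GK1} is defined in the same way, except that $T$ is closed in $S^3$. The cups and caps then put one more $\nu$ on the bunch of strands through the disc, so Lemma~\ref{subst} gives $[\Delta_K]Z^{\rm rat}(K)=\tau_\nu\bZ(K)$. The main theorem of \cite{GK1} says that $Z^{\rm rat}(K)\in\Ar$ is independent of all choices. Since $\tau_\nu$ is invertible, so is $\bZ(K)$, and each determines the other. Apart from its symbol, $\bZ$ is the unwheeled rational invariant of \cite{GK2,M1,M2}. The unwheeled Kontsevich integral is $\langle\Omega,\Omega\rangle^{-1}\,\Omega\,\bZ(K)(e^x)\in\boB$.

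\section{Computation of the invariant of cables in all loop degrees}

A \emph{pattern} $P$ is a knot $K_0$ together with an oriented framed link $C_1\cup\dots\cup C_m$ in its exterior $E_0$, where $m\ge0$. We put $\Delta_0=\Delta_{K_0}$ and $w_i=\lk(K_0,C_i)$. The satellite $P(K_1,\dots,K_m)$ is obtained by replacing a tubular neighborhood of each $C_i$ by the exterior of $K_i$. The meridian of $K_i$ is glued to the framing $\lambda_i$ of $C_i$, and its longitude to the meridian $\mu_i$ of $C_i$.

Let $\mu_0,\lambda_0$ be the meridian and longitude of $K_0$. We call $P$ a \emph{Seifert pattern} if the circle acts smoothly and effectively on $E_0$ so that
\begin{itemize}
\item the $C_i$ are oriented orbits, framed with self-linking 0;
\item an orbit on $\partial E_0$ has class $\gamma=N\mu_0+a\lambda_0$ with $N>0$.
\end{itemize}
We then put $s=a/N$ and $\rho=\int_0^1\varsigma_{K_0}(e^{2\pi i\theta})\,d\theta$.

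\begin{thm}
For every Seifert pattern $P$ and all knots $K_1,\dots,K_m$,
$$\bZ\big(P(K_1,\dots,K_m)\big)=e^{-\rho\Theta/16}\;H_s\Big([\Delta_0]\prod_{i=1}^m\psi_{w_i}H_{-sw_i^2}\,\bZ(K_i)\Big).\eqno(*)$$
In particular \eqref{cable} and \eqref{torus} hold for all coprime integers $p>0$ and $q\ne0$.
\end{thm}

\begin{rem}
The second assertion follows from the first. Take for $K_0$ the torus knot $K_{p,q}$, a regular orbit of a linear action on $S^3$, and for $C_1$ the coordinate circle which links it $p$ times. Then $P(K)=K^{(p,q)}$ and $\gamma=\pm(pq\mu_0+\lambda_0)$, so $s=1/pq$ and $w_1=p$. Finally $\rho=-(p^2-1)(q^2-1)/3pq$ by \cite{KM}.
\end{rem}

The proof has three steps.
\begin{enumerate}
\item Any pattern acts on $\bZ$ by a differential operator, and a change of meridian acts by $H_n$.
\item A Seifert pattern is its own cyclic covering of order $r=1+nN$, up to changes of meridians. So the invariant of the covering is polynomial in $r$.
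\item A congruence modulo $r$ gives the value of this polynomial at $r=0$, and this value is $(*)$.
\end{enumerate}

\subsection{Step 1: satellites}

Let $P$ be any pattern. Choose a surgery presentation $L_0\subset V$ of $K_0$, with components indexed by $X_0$ and matrix $W_0$, and isotope the $C_i$ into $V\setminus L_0$. Let $T_0$ be the tangle obtained by cutting $L_0\cup C_1\cup\dots\cup C_m$.

We treat $L_0$ as in Section~\ref{norm}. We add no $\nu$ to $C_i$, but cut it into one or more arcs, give each arc its own color, slide the beads to the end of each arc, and apply $\chi^{-1}$. If the successive arcs have colors $y,y',\dots$ and final beads $t^k,t^{k'},\dots$, we record them in the word $g_i=e^yt^ke^{y'}t^{k'}\cdots$, of winding number $w_i$. What remains is a Gaussian series $\kappa\in\Ar(X_0\cup Y)$, where $Y$ is the set of arcs. The \emph{kernel} of $P$ is
$$\boK=c_+^{-n_+}c_-^{-n_-}\int\kappa\,dX_0\in\Ar(Y),$$
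with $n_\pm$ referring to $W_0(1)$. Its constant term is 1, its beads lie in $\Lambda[\Delta_0^{-1}]$, and it has finitely many terms with a given total number of vertices.

\begin{lem}\label{sat}
We have $\bZ(P(K_1,\dots,K_m))=[\Delta_0]\,\big\langle\boK,\prod_i\bZ(K_i)(g_i)\big\rangle_Y$.
\end{lem}

\begin{proof}
Let $L_i\subset V$ present $K_i$, with tangle $T_i$ and matrix $W_i$. Embed this copy of $V$ as the framed neighborhood of $C_i$. Then $L=L_0\cup\dots\cup L_m$ presents the satellite. Its tangle comes from $T_0$ by replacing $C_i$ by a bunch of parallel strands and inserting $T_i$ at the first cut point.

Pairing a series with an arc carrying $e^y$ is the same as applying $\chi$. By the doubling property, the Kontsevich integral of the new tangle is therefore obtained by pairing $\kappa$ with the closures of the $Z(T_i)$ in which the beads $t^{\pm1}$ are replaced by $g_i^{\pm1}$. By STU, $g_i$ slides along the skeleton as $t$ does. Hence
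$$G_L=\Big\langle\kappa,\prod_iG_{L_i}(g_i)\Big\rangle_Y .$$
Each $Y$-leg of $G_{L_i}(g_i)$ is attached to its own trivalent vertex. So the pairing creates no strut, and the matrix of $G_L$ is
\begin{equation}\label{block}
W_0(t)\oplus W_1(t^{w_1})\oplus\dots\oplus W_m(t^{w_m}).
\end{equation}
We can thus integrate each factor separately before pairing, and Lemma~\ref{subst}(2) gives the result.
\end{proof}

For $n\in\Z$, let $K[n]$ be the knot with the same exterior and longitude $\lambda$ as $K$, and with meridian $\mu-n\lambda$. It is the satellite of $K$ for which $K_0$ is the unknot and $C_1$ is the core of $V$ with framing $n$. The kernel is $\chi^{-1}\exp_\#(n\iota/2)$. Similarly, two parallel 0-framed cores give the connected sum, with kernel 1. Therefore
\begin{equation}\label{twist}
\bZ(K[n])=H_n\bZ(K),\qquad \bZ(K\#K')=\bZ(K)\bZ(K').
\end{equation}

\subsection{Step 2: self-coverings}

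From now on $P$ is a Seifert pattern and $r>0$ is prime to $N$. Let $P_r$ consist of the preimages of $K_0$ and of the framed knots $C_i$ in the $r$-fold cyclic covering branched along $K_0$. We write $\sigma_r(K)=\sum_{\omega^r=1}\varsigma_K(\omega)$.

\begin{lem}\label{geom}
\begin{enumerate}
\item Each $w_i$ is a positive divisor of $N$, and the roots of $\Delta_0$ are $N$-th roots of unity.
\item $P_r$ is a Seifert pattern in a homology sphere, with the same $\Delta_0$, $N$ and $w_i$, and with $s$ replaced by $rs$.
\item If $r=1+nN$, then $\sigma_r(K_0)=(r-1)\rho$ and
$$P_r(K_1,\dots,K_m)=P\big(K_1[-naw_1^2],\dots,K_m[-naw_m^2]\big)[na].$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Average over the circle a closed 1-form representing $\lk(K_0,\cdot)$. Its value on the generating vector field is constant, hence equal to $N$. We get a map $\xi:E_0\to\R/\Z$ with $\xi(\theta\cdot x)=\xi(x)+N\theta$. It is a fibration whose monodromy, the action of $1/N$, has order dividing $N$. This locates the roots of $\Delta_0$. If the stabilizer of $C_i$ has order $a_i$, then $a_iw_i=N$.

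(2) The principal orbits other than $C_i$ form a connected family, so they all link $C_i$ equally. Using one on $\partial E_0$, we find that this number is $aw_i$. Hence, on the boundary of an invariant neighborhood of $C_i$,
\begin{equation}\label{fibre}
\gamma=a_i\lambda_i+aw_i\mu_i .
\end{equation}
The covering of $E_0$ fibers with the $r$-th power of the monodromy. This has the same characteristic polynomial, since $\omega\mapsto\omega^r$ is a Galois automorphism on $N$-th roots of unity. As $\Delta_0(1)=1$, the branched covering is a homology sphere. The preimage of $C_i$ is connected and has winding number $w_i$. The action, run $r$ times, lifts to the covering. Its orbits on the boundary tori have classes $N\tilde\mu_0+ra\tilde\lambda_0$ and $a_i\tilde\lambda_i+raw_i\tilde\mu_i$. Comparison with \eqref{fibre} in the covering shows that the lifted framing $\tilde\lambda_i$ has self-linking 0.

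(3) The signature vanishes at 1 and is constant on each of the $N$ open arcs between consecutive $N$-th roots of unity. Each arc contains exactly $n$ of the $r$-th roots of unity, so $\sigma_r(K_0)=nN\rho$.

The covering of $E_0$ is $\{(x,v)\in E_0\times\R/\Z:\xi(x)=rv\}$. Put $\phi(x)=(n\xi(x))\cdot x$. Then $x\mapsto(\phi(x),\xi(x))$ is an orientation-preserving diffeomorphism from $E_0$ to this covering, with inverse $(x,v)\mapsto(-nv)\cdot x$. So the covering map is identified with $\phi$. It preserves the invariant neighborhoods of the $C_i$, and acts on the homology of each boundary torus by $b\mapsto b+n\xi_*(b)\gamma$. Thus it fixes $\lambda_0$ and $\mu_i$, and by \eqref{fibre}
$$\phi_*(\mu_0-na\lambda_0)=r\mu_0,\qquad\phi_*(\lambda_i-naw_i^2\mu_i)=r\lambda_i .$$
The first equality says that the new meridian of $K_0$ is $\mu_0-na\lambda_0$. The second says that the meridian of $K_i$ is now glued to $\lambda_i-naw_i^2\mu_i$, so that $\lambda_i$ is glued to the meridian of $K_i[-naw_i^2]$.
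\end{proof}

\subsection{Step 3: a congruence}

Fix a kernel $\boK$ of $P$ with a single arc, of color $y_i$, on each $C_i$. Put $\Phi=1+t+\dots+t^{N-1}$. By Lemma~\ref{geom}, the beads of $\boK$ lie in $\Lambda[\Phi^{-1}]$.

Let $J$ be the matrix indexed by $\Z/r=\{0,\dots,r-1\}$ whose nonzero entries are $J_{j,j+1}=1$ for $j<r-1$ and $J_{r-1,0}=t$. We have $J^r=t\,\mathrm{Id}$, and $J^{-1}$ is the conjugate transpose of $J$. Since $\Phi(x)$ divides $\Phi(x^r)$ in $\Z[x]$, we can evaluate a bead $f=B/\Phi^k$ at $J$:
\begin{equation}\label{fJ}
f(J)=\Phi(t)^{-k}B_r(J),\qquad B_r(x)=B(x)\big(\Phi(x^r)/\Phi(x)\big)^k .
\end{equation}

Let $D$ be a diagram with such beads, and let $\ell$ be a labeling of all its vertices, univalent ones included, by $\Z/r$. Define $D_\ell$ as follows. On an edge going from label $j$ to label $j'$, replace the bead $f$ by $f(J)_{jj'}$. Give to a leg of color $y$ and label $j$ the color $y^j$. We set
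$$\lift_rD=\sum_\ell D_\ell .$$
This respects the relations: an edge without bead forces equal labels, and a holonomy move shifts one label, up to a holonomy move in $D_\ell$. It is multiplicative, and it commutes with gluing legs by the rule for multiplying matrices. On closed diagrams it is the lifting map of \cite{GK2}. Finally, put
$$M_i=\mathrm{diag}\big(e^{y_i^0},\dots,e^{y_i^{r-1}}\big)J^{w_i},\qquad g_i=(M_i^r)_{00},\qquad F_r=\prod_i\bZ(K_i)(g_i).$$

\begin{lem}\label{lifted}
We have $\bZ(P_r(K_1,\dots,K_m))=e^{\sigma_r(K_0)\Theta/16}\,[\Delta_0]\,\langle\lift_r\boK,F_r\rangle$.
\end{lem}

\begin{proof}
We follow the argument of \cite{GK2}, keeping the components $C_i$. The pattern $P_r$ is presented by the tangle $T_0^r$, whose factors we call sheets $0,\dots,r-1$. Cut it at all preimages of the base points and cut points, and label each arc by the sheet where it starts. The word read along the preimage of $C_i$ is then $g_i$.

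As $Z(T_0)$ is group-like, $Z(T_0^r)=Z(T_0)^r$ is obtained from $Z(T_0)$ by distributing the connected components of each diagram among the sheets in all ways. Consider a leg which receives the bead $t^k$ in the construction of $\kappa$. If it is placed in sheet $j'$, it lies on the arc labeled $j=j'-k$ and receives the bead $(J^k)_{jj'}$. Distributing symmetrized legs among arcs gives symmetrized legs, and $\nu$ is group-like. So the Gaussian series of $P_r$ is $\lift_r\kappa$, with matrix $W_0(J)$, and its integral is $\lift_r\int\kappa\,dX_0$.

At $t=1$ the matrix $W_0(J)$ has $rn_\pm\pm\frac12\sigma_r(K_0)$ positive and negative eigenvalues, while $\lift_rc_\pm=c_\pm^r$. Hence the kernel of $P_r$ is $e^{\sigma_r(K_0)\Theta/16}\lift_r\boK$, and Lemma~\ref{sat} applies.
\end{proof}

In the next statement we omit the common symbol $\prod_i[\Delta_{K_i}(t^{w_i})]$.

\begin{lem}\label{cong}
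Fix $K_1,\dots,K_m$ and a degree $d$. There is a finitely generated subgroup $\boL\subset\Ar$ such that, for every $r$ prime to $N$, the degree $d$ part of
$$\langle\lift_r\boK,F_r\rangle-\prod_i\psi_{w_i}\bZ(K_i)$$
belongs to $r\boL$.
\end{lem}

\begin{proof}
The constant term of $\boK$ contributes $\prod_i\psi_{w_i}\bZ(K_i)$. A diagram $D$ of $\boK$ contributes in degree $d$ only if it has at most $d$ vertices, and there are finitely many of these. So it suffices to treat one nonempty $D$. The group $\Z/r$ acts freely on its labelings by $\ell\mapsto\ell+1$. We show that $\langle D_\ell,F_r\rangle$ is constant on orbits, and that its degree $d$ part lies in a finitely generated group independent of $r$ and $\ell$.

\emph{Invariance.} From $f(J)=Jf(J)J^{-1}$ we get
$$f(J)_{jj'}=J_{j,j+1}\,f(J)_{j+1,j'+1}\,(J_{j',j'+1})^{-1}.$$
So $D_\ell$ comes from $D_{\ell+1}$ by renaming colors and putting a bead $t$ on each edge leaving a vertex where $\ell=r-1$. At trivalent vertices these beads vanish by holonomy. At a leg, the bead amounts to conjugating the color by $t$. Hence $\langle D_\ell,F_r\rangle=\langle D_{\ell+1},F_r'\rangle$, where $F_r'$ results from the substitution $y_i^j\mapsto y_i^{j+1}$ for $j<r-1$ and $y_i^{r-1}\mapsto ty_i^0t^{-1}$. This changes $M_i$ into $JM_iJ^{-1}$. Since $w_i$ is prime to $r$, $M_i$ is a monomial matrix whose permutation is an $r$-cycle, so the diagonal entries of $M_i^r$ are cyclic permutations of one word. Thus $g_i$ is changed into a conjugate, and $F_r'=F_r$ by Lemma~\ref{subst}.

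\emph{Boundedness.} After scaling $D$, we may assume that its beads are of the form $B/\Phi^k$ with $B\in\Z[t^{\pm1}]$. In \eqref{fJ}, $B_r$ has integer coefficients and exponents $O(r)$. As $J^r=t\,\mathrm{Id}$, every entry of $f(J)$ is an integer combination of fractions $t^j/\Phi^k$ with $|j|$ bounded independently of $r$.

On the other side, write $g_i=(1+\eta_i)t^{w_i}$. Then
$$1+\eta_i=\prod_{j=0}^{r-1}\exp\big(t^{k_j}\,y_i^{jw_i}\,t^{-k_j}\big),\qquad k_j=\lfloor jw_i/r\rfloor\in\{0,\dots,w_i-1\}.$$
The monomials of $\eta_i$ with at most $d$ legs have coefficients in $\frac1{d!}\Z$. If we forget the labels of their legs, they belong to a finite list independent of $r$. Up to degree $d$, $F_r$ is a finite rational combination of diagrams with letters $\eta_i$ inserted on their edges, and this combination does not depend on $r$.

Labels disappear when legs are glued. Therefore the degree $d$ part of $\langle D_\ell,F_r\rangle$ is a combination of diagrams from a fixed finite list, with a fixed common denominator.
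\end{proof}

\begin{proof}[Proof of the theorem]
Consider the multilinear operator
$$\boS(F_1,\dots,F_m)=[\Delta_0]\Big\langle\boK,\prod_iF_i(e^{y_i}t^{w_i})\Big\rangle .$$
By Lemma~\ref{sat}, the left side of $(*)$ is $\boS(\bZ(K_1),\dots,\bZ(K_m))$. For $r\in\Q$, put
$$Q(r)=e^{-(r-1)\rho\Theta/16}\,H_{(r-1)s}\,\boS\big((H_{-(r-1)sw_i^2}\bZ(K_i))_i\big)-[\Delta_0]\prod_i\psi_{w_i}\bZ(K_i).$$
Its degree $d$ part $Q_d(r)$ is a polynomial in $r$.

Let $r=1+nN$ with $n\in\Z$ positive, so that $(r-1)s=na$. By Lemma~\ref{geom}(3) and \eqref{twist}, the first term of $Q(r)$ is $e^{-\sigma_r(K_0)\Theta/16}\bZ(P_r(K_1,\dots,K_m))$. Lemmas~\ref{lifted} and~\ref{cong} then give $Q_d(r)\in r\boL$. Enlarge $\boL$ so that it contains the coefficients of $Q_d$. Then $Q_d(0)\in r\boL$ for infinitely many $r$. A finitely generated subgroup of a rational vector space is free, so $Q_d(0)=0$. This holds for all $d$, whence
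$$\boS\big((H_{sw_i^2}\bZ(K_i))_i\big)=e^{-\rho\Theta/16}H_s\Big([\Delta_0]\prod_i\psi_{w_i}\bZ(K_i)\Big).$$
The knots $K_i$ are arbitrary. By \eqref{twist}, we may thus replace $\bZ(K_i)$ by $H_{k_i}\bZ(K_i)$ for any integers $k_i$. Both sides are polynomial in the $k_i$ in each degree, so the identity persists for $k_i=-sw_i^2$. This is $(*)$.
\end{proof}

\section{Rational forms}

We now read the loop expansion off these formulas, first in $\Ar$ and then in a space where poles at $t=1$ are allowed.

\subsection{A form without poles}

Let $u$ be a series of connected diagrams, possibly with a formal 1-loop term, and write
$$u(e^yt)=u+\nabla_yu+\tfrac12\nabla^2_{y,y}u+\cdots$$
according to the number of legs. Put $\Gamma(u,v)=\langle\nabla_yu,\nabla_yv\rangle_y$.

\begin{prop}\label{rec}
Let $u_1=-\frac12\cir\log\Delta_{p,q}$, and define $u_k\in\Ar$ for $k\ge2$ by
$$2(k-1)\,u_k=\square u_{k-1}+\sum_{i+j=k}\Gamma(u_i,u_j).$$
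Then $z_2(K_{p,q})=u_2/pq+c\Theta$, and $z_k(K_{p,q})=(pq)^{1-k}u_k$ for $k\ge3$. Every bead produced by this recursion lies in $\Delta_{p,q}^{-1}\Lambda$.
\end{prop}

\begin{proof}
We have $\square e^u=(\square u+\Gamma(u,u))e^u$. So $u(s)=\log H_se^{u(0)}$ satisfies
\begin{equation}\label{flow}
2\,\partial_su=\square u+\Gamma(u,u).
\end{equation}
For $u(0)=u_1$ the solution is $\sum s^{k-1}u_k$. The operator $\square$ adds one loop and $\Gamma$ adds loop degrees, so $u_k$ has loop degree $k$, and \eqref{torus} gives the formulas. In the expansions of $\Delta(e^yt)^{-1}$ and of $\cir\log(\Delta(t)^{-1}\Delta(e^yt))$, two factors $\Delta(t)^{-1}$ are always separated by a leg. This proves the last assertion.
\end{proof}

\begin{rem}
The closed diagrams provide a check on $c$. We have $\log\Delta_{p,q}(e^y)=\frac1{24}(p^2-1)(q^2-1)y^2+\cdots$, so $u_2/pq=-c\Theta$ at $t=1$. Hence $z_2(K_{p,q})$ vanishes at $t=1$, as it must since the Casson invariant of $S^3$ is zero.
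\end{rem}

\subsection{Trees of circles}

Following \cite{M2}, we decorate a trivalent graph by a function on its cohomology. Write $H^1$ multiplicatively, and invert in $\Q[H^1]$ all elements $B(\theta)$ with $\theta\ne1$ and $B$ a nonzero polynomial. Let $\As$ be the space of graphs decorated by this ring, modulo isomorphism, AS and IHX. There is a map $\Ar\to\As$ which sends a bead $f$ on an edge $e$ to $f(\theta_e)$, where $\theta_e$ is the class dual to $e$. The map to $\boB_s$ factors through it.

A \emph{tree of circles} is a tree whose vertices are replaced by oriented circles, with the edges attached on the left. Put $h(t)=\frac{t+1}{t-1}$ and $\partial=t\frac{d}{dt}$. The next proposition extends the main theorem of \cite{M2} to graph knots, lifts it to $\As$, and gives closed coefficients for torus knots.

\begin{prop}\label{trees}
Let $K$ be a graph knot and $k\ge2$. In $\As$, $z_k(K)$ is a combination of trees of $k$ circles, where a circle of valence $j$ is colored by a function $(\partial^{j-1}h)(t^n)$ with $n\ge1$. For torus knots,
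$$z_k(K_{p,q})=(pq)^{1-k}\sum_{\mathsf T}\frac{\mathsf T(v)}{|\mathrm{Aut}\,\mathsf T|}+\delta_{k,2}\,\frac{p^2q^2-p^2-q^2}{48pq}\,\Theta .$$
The sum is over trees with $k$ vertices, and in $\mathsf T(v)$ a circle of valence $j$ is colored by $\partial^{j-1}v$, with
$$v=\tfrac14\big(p\,h(t^p)+q\,h(t^q)-pq\,h(t^{pq})\big).$$
\end{prop}

We first describe $\Gamma$ in $\As$. The edge that it creates is a bridge, so its foot commutes with beads. Hence $\nabla$ applies $\partial$ to the bead of one edge $e$ and attaches the bridge to $e$. By IHX, the attachments to the three edges leaving a vertex add up to zero. So the attachment depends only on $\theta_e$, and it turns products in $H^1$ into sums. The rule is therefore a derivation of $\Q[H^1]$. It extends to the localization and defines $\Gamma$ on $\As$. In particular, the order of the bridges around a circle is irrelevant.

Let $\varrho$ be the formal circle $\frac12\cir\log(t^{1/2}-t^{-1/2})$, so that $\nabla_y\varrho=\frac14\cir(h(t)y)$.

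\begin{lem}\label{ward}
In $\As$ we have $\square u=2\Gamma(\varrho,u)$ for connected $u$, and $\Gamma(\varrho,\varrho)=\Theta/24$.
\end{lem}

\begin{proof}
Put $z'=tzt^{-1}$. Lemma~\ref{subst} gives $u(e^ze^ye^{-z'}t)=u(e^yt)$. The part which is bilinear in $y$ and $z$ reads
$$\nabla^2_{y,z-z'}u=-\tfrac12\nabla_{[z+z',y]}u .$$
These diagrams are connected and have two legs. Joining the legs creates a nonseparating edge, of class $\theta\ne1$, and $z'$ contributes a factor $\theta$. Divide by $1-\theta$. The left side becomes $\square u$. The right side becomes $\nabla u$ glued to a circle colored by $\frac12h(\theta)$, which is $2\Gamma(\varrho,u)$.

By IHX on the middle edge, the dumb-bell colored by $h$ and $h$ is the theta graph colored by $-2h(t_1)h(t_2)$, where $t_1t_2t_3=1$. We may symmetrize, and $\sum_{i<j}h(t_i)h(t_j)=-1$. So $\Gamma(\varrho,\varrho)=\frac1{16}\cdot\frac23\Theta$.
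\end{proof}

\begin{proof}[Proof of Proposition~\ref{trees}]
Consider the span of the trees of circles in the statement and of the formal circles $\psi_n\varrho$. It contains $\Theta$ by Lemma~\ref{ward}, and it contains $\log[\Delta_{p,q}]$. It is stable under $\Gamma$ and $\psi_p$. By Lemma~\ref{ward} it is then stable under the flow \eqref{flow}. The first assertion follows by induction from \eqref{cable} and \eqref{twist}.

For torus knots, put $U_1=u_1+\varrho$, $U_2=u_2+\Theta/48$, and $U_k=u_k$ for $k\ge3$. Then $\nabla_yU_1=\cir(vy)$. As $\nabla\Theta=0$, the recursion of Proposition~\ref{rec} becomes
$$2(k-1)U_k=\sum_{i+j=k}\Gamma(U_i,U_j).$$
The sums $\sum_{\mathsf T}\mathsf T(v)/|\mathrm{Aut}\,\mathsf T|$ satisfy the same recursion, as one sees by cutting a tree at one of its $2(k-1)$ oriented edges.
\end{proof}

\begin{rem}
For every $n\neq0$, the dumb-bell colored twice by $\frac14h(t^n)$ equals $\Theta/24$. So $z_2(K_{p,q})$ is the dumb-bell colored by $\frac14(h(t^p)-qh(t^{pq}))$ and $\frac14(h(t^q)-ph(t^{pq}))$, in agreement with \cite{M1,O}.
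\end{rem}

\section{Branched coverings}

\subsection{The formula for graph knots}

Let $\Sigma^r(K)$ be the preimage of $K$ in the $r$-fold cyclic covering branched along it. When this covering is a rational homology sphere, Garoufalidis and Kricker \cite{GK2} show that the unwheeled rational invariant of $\Sigma^r(K)$ is $e^{\sigma_r(K)\Theta/16}$ times the $\lift_r$ of that of $K$. The following proposition thus says that $\lift_rz_k=r^{k-1}z_k$ for all $k$. It answers the question of \cite{M1} for the invariant itself, and for all graph knots.

\begin{prop}\label{cover}
Let $K$ be a graph knot and let $r$ be prime to all the cabling parameters used to build it. Then
$$\bZ(\Sigma^r(K))=e^{\sigma_r(K)\Theta/16}\exp\sum_{k\ge1}r^{k-1}z_k(K).$$
\end{prop}

\begin{proof}
Let $\delta_r$ multiply the degree $2j$ part by $r^j$. We must show that $\bZ(\Sigma^r(K))=e^{\sigma_r(K)\Theta/16}\delta_r\bZ(K)$. The map $\delta_r$ is multiplicative, commutes with $\psi_w$, and satisfies $\delta_rH_s=H_{rs}\delta_r$. The claim holds for the unknot and is preserved by connected sums.

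Suppose that it holds for $K_1,\dots,K_m$, and let $K=P(K_1,\dots,K_m)$ for a Seifert pattern with $N$ prime to $r$. Since $r$ is prime to the $w_i$, we have $\Sigma^r(K)=P_r(\Sigma^r(K_1),\dots,\Sigma^r(K_m))$, which again lies in a homology sphere.

At $t=\omega\in S^1$, the matrix $J$ is unitary and its eigenvalues are the $r$-th roots of $\omega$. So the signature function given by $W_0(J)$ is $\sum_{\zeta^r=\omega}\varsigma_{K_0}(\zeta)-\sigma_r(K_0)$, whose average is $r\rho-\sigma_r(K_0)$. Applying the theorem to $P_r$, with Lemma~\ref{geom}(2), we obtain
$$\bZ(\Sigma^r(K))=\exp\Big(\frac{\Theta}{16}\sum_{i=0}^m\sigma_r(K_i)\Big)\,\delta_r\bZ(K).$$
Finally $\sum_i\sigma_r(K_i)=\sigma_r(K)$ by \eqref{block}, because $\omega\mapsto\omega^{w_i}$ permutes the $r$-th roots of unity.
\end{proof}

\begin{quest}
Does the formula of Proposition~\ref{cover}, required for all $r$ prime to some fixed integer, characterize graph knots among the knots in $S^3$?
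\end{quest}

\subsection{Application to the LMO invariant}

Setting $t=1$ in the definition of $Z^{\rm rat}$ gives the LMO invariant of the ambient manifold. This evaluation is defined on $\Ar$, whereas the trees of circles have poles there. By Section~\ref{norm} and Proposition~\ref{cover}, the branched covering $M_r$ of a graph knot $K$ satisfies
$${\rm LMO}(M_r)=e^{\sigma_r(K)\Theta/16}\Big\langle\Omega,\exp\sum_{k\ge1}r^{k-1}z_k(K)(e^y)\Big\rangle_y .$$
So, apart from the signature factor, each degree is a polynomial in $r$, for $r$ prime to the cabling parameters. For pairwise coprime positive integers $p,q,r$, formula \eqref{torus} gives the invariant of the Brieskorn sphere:
$${\rm LMO}(\Sigma(p,q,r))=e^{(\sigma_r(K_{p,q})/16+rc)\Theta}\big\langle\Omega,(H_{r/pq}[\Delta_{p,q}])(e^y)\big\rangle_y .$$
This carries out in all degrees the computation begun in \cite{M1}. The LMO invariant of Seifert spheres was first obtained, by rational surgery, in \cite{BL}.

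\end{document}
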